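\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[A short proof of the small ball bound]{A short proof of the small ball bound in planar first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elboim proved that in planar first-passage percolation with absolutely continuous weights, the passage time from $0$ to $x$ lies in any given unit interval with probability at most $C/\sqrt{\log\|x\|}$. We give a self-contained, one-page proof by counting pivotal edges. It uses only a union bound and the inequalities of Cauchy--Schwarz and Markov, and it does not need a density. A variant gives the same bound for weights with atoms, under the usual subcriticality condition.
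\end{abstract}

\maketitle

\section{Introduction}

Give the edges of $\ZZ^2$ independent weights $t_e$ with a common law $G$ on $[0,\infty)$. The time of a path $\pi$ is $T(\pi)=\sum_{e\in\pi}t_e$, and $T(0,x)$ is the infimum of $T(\pi)$ over paths from $0$ to $x$. Erasing loops shows that it suffices to use self-avoiding paths. Let $r$ be the minimum of the support of $G$. We write $\|\cdot\|$ for the $\ell^1$ norm; the choice of norm affects only constants.

\begin{theorem}\label{main}
Suppose that $G(\{r\})=0$, as is the case for every absolutely continuous $G$. There is $C=C(G)$ such that for all $x\in\ZZ^2$ with $\|x\|\ge2$,
\begin{equation}\label{bound}
\sup_{a\in\mathbb R}\ \PP\big(T(0,x)\in[a,a+1]\big)\le\frac{C}{\sqrt{\log\|x\|}}.
\end{equation}
\end{theorem}

\subsection*{Previous results}
Pemantle and Peres \cite{PP} proved an estimate of this kind for exponential weights. Elboim \cite{E} proved \eqref{bound} for all absolutely continuous $G$, answering a question of Ahlberg and de la Riva \cite{AR}. His is the only proof in this generality that we know of. Dembin and Elboim \cite{DE} adapted it to crossing times of rectangles, also for two-valued weights.

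Weaker forms of anti-concentration are known under the condition
\begin{equation}\label{sub}
G(\{r\})<\tfrac12\ \text{ if } r=0,\qquad G(\{r\})<\vec p_c\ \text{ if } r>0,
\end{equation}
where $\vec p_c>1/2$ is the critical value of oriented bond percolation on $\ZZ^2$. Assuming also a second moment, Newman and Piza \cite{NP} proved that $\operatorname{Var}T(0,x)\ge c\log\|x\|$. Damron, Hanson, Houdr\'e and Xu \cite{DHHX} showed that, for large $\|x\|$, intervals of length $c\sqrt{\log\|x\|}$ have probability at most $1-c$. Bates and Chatterjee \cite{BC} obtained this independently, with a moment assumption in part of the range. Both papers extend a result of Chatterjee \cite{C}.

\subsection*{What is new}
Our main contribution is the proof of Theorem~\ref{main}. If $T(0,x)$ is just above $a$, then lowering any one heavy edge of a nearly optimal path brings it below $a$. Count such pivotal edges, each with weight the inverse of its distance from the origin. When $T(0,x)$ is just above $a$, the count is at least of order $\log\|x\|$, outside a negligible event. But by monotonicity its mean is $O(\sqrt{\log\|x\|})$. Markov's inequality finishes the proof.

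For comparison, the proof in \cite{E} perturbs all the weights along a flow transported from Gaussian space, using a Mermin--Wagner lemma from \cite{DEP}. It counts paths in dyadic annuli, transfers that estimate to the perturbed environments, integrates over the perturbation parameter, and makes a finite-volume approximation. Of these steps we keep only a path count, done once, from the origin and in the original environment. We use no change of measure, no outside lemma, and not even the existence of geodesics.

Since no density is involved, the method also handles atoms.

\begin{theorem}\label{atoms}
The bound \eqref{bound} holds for every $G$ satisfying \eqref{sub}.
\end{theorem}

This includes the uniform law on two positive values, which is the setting of \cite{AR}. That paper records the discrete case as open. Theorem~\ref{atoms} is proved in Section~\ref{sec:atoms}, using two classical percolation facts. That section is not needed for Theorem~\ref{main}.

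\subsection*{Sources of the ideas}
The proof can be read as the variance argument of Newman and Piza \cite{NP}, which builds on Wehr and Aizenman \cite{WA}, applied to the indicator of $\{T(0,x)\le a\}$ in place of $T(0,x)$. Step~1 below is a form of the standard bound on the sum of squared influences of a monotone event. Inverse-distance weights and path counting are familiar in this problem; see \cite{C,BC,E}. In \cite{AR,DE}, small ball probabilities are used to bound the probability that an edge is pivotal. We use this link in the opposite direction. The modification of boxes in Section~\ref{sec:atoms} is in the spirit of van den Berg and Kesten \cite{BK}.

\section{Proof of Theorem \ref{main}}

Since $G(\{r\})=0$, we can fix $\delta>0$ with $\PP(t_e<r+2\delta)\le2^{-8}$. Put $b=r+\delta$ and $p=\PP(t_e\le b)$. By the definition of $r$, we have $p>0$. Call an edge \emph{heavy} if $t_e\ge b+\delta$, and \emph{light} otherwise. Each edge is light with probability at most $2^{-8}$.

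By enlarging $C$ we may assume $\|x\|\ge8$, so that $m=\lfloor\sqrt{\|x\|/2}\rfloor\ge2$. Fix $a\in\mathbb R$ and write $T=T(0,x)$. Let $T^e$ be the passage time from $0$ to $x$ when $t_e$ is replaced by $b$. Call $e$ \emph{pivotal} if $T^e\le a<T$. Let $|e|$ be the larger of the norms of the endpoints of $e$; there are at most $8k$ edges with $|e|=k$. Define
\[
W=\sum_{|e|\le2m^2}\frac{\one\{e\text{ is pivotal}\}}{|e|}.
\]

\subsection*{Step 1: the mean of $W$ is small}
The variables $\xi_e=\one\{t_e\le b\}-p$ are independent, with mean zero and variance at most $p$. They satisfy
\begin{equation}\label{key}
p\,\one\{e\text{ is pivotal}\}\le\xi_e\,\big(\one\{T\le a\}-\one\{T^e\le a\}\big).
\end{equation}
Indeed, if $t_e\le b$, then $T\le T^e$, so the left side is zero and both factors on the right are nonnegative. If $t_e>b$, then $T^e\le T$ and $\xi_e=-p$, so the two sides are equal.

Since $T^e$ is independent of $\xi_e$, taking expectations gives $p\,\PP(e\text{ is pivotal})\le\EE[\xi_e\one\{T\le a\}]$. Put $S=\sum_{|e|\le2m^2}\xi_e/|e|$. Summing over $e$ and applying Cauchy--Schwarz, we get
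\begin{equation}\label{mean}
p\,\EE W\le\EE\big[S\,\one\{T\le a\}\big]\le\sqrt{\EE S^2}
\le\Big(p\sum_{k=1}^{2m^2}\frac{8k}{k^2}\Big)^{1/2}\le\sqrt{40\,p\log m}.
\end{equation}

\subsection*{Step 2: paths have many heavy edges}
Let $H$ be the event that, for every $j\ge m$, every self-avoiding path of $2j$ edges from $0$ has at least $j$ heavy edges. There are at most $4^{2j}$ such paths, and at most $2^{2j}$ ways to choose $j$ edges of a path to be light. Hence
\[
\PP(H^c)\le\sum_{j\ge m}4^{2j}\,2^{2j}\,2^{-8j}=\sum_{j\ge m}4^{-j}\le2^{-m}.
\]

\subsection*{Step 3: if $T$ is just above $a$, then $W$ is large}
Suppose that $H$ holds and $a<T<a+\delta$. Choose a self-avoiding path $\pi$ from $0$ to $x$ with $T(\pi)<a+\delta$. Every heavy edge $e$ of $\pi$ is pivotal, because $T^e\le T(\pi)-\delta<a$.

The path $\pi$ has at least $\|x\|\ge2m^2$ edges. For $m\le j\le m^2$, its $j$th heavy edge $e$ is among its first $2j$ edges, so $|e|\le2j$. Therefore
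\[
W\ge\sum_{j=m}^{m^2}\frac1{2j}\ge\frac12\log m.
\]
By Markov's inequality and \eqref{mean},
\[
\PP(a<T<a+\delta)\le\PP(H^c)+\frac{2\,\EE W}{\log m}\le2^{-m}+\frac{13}{\sqrt{p\log m}}.
\]
This holds for every $a\in\mathbb R$. A closed unit interval is covered by $\lfloor1/\delta\rfloor+1$ open intervals of length $\delta$, and $\log m\ge\frac15\log\|x\|$. This proves \eqref{bound}. \qed

\section{An atom at the minimum: proof of Theorem \ref{atoms}}\label{sec:atoms}

We use two facts about Bernoulli bond percolation on $\ZZ^2$ with parameter $q$.
\begin{enumerate}
\item[(a)] If $q<1/2$, the probability of an open path from $0$ to distance $L$ decays exponentially in $L$ \cite[Theorems 5.4 and 11.11]{G}. If $q<\vec p_c$, so does the probability of an open up-right path of $L$ edges from $0$ \cite{D}.
\item[(b)] (BK inequality \cite[Section 2.3]{G}.) Let $F_1,\dots,F_j$ be increasing events depending on finitely many edges. The probability that they occur on pairwise disjoint sets of open edges is at most $\prod_i\PP(F_i)$.
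\end{enumerate}

By Theorem~\ref{main} we may assume $G(\{r\})>0$. We repeat the three steps, now resetting the weights in a ball of fixed radius $L$.

Call $e$ \emph{open} if $t_e<r+\delta$. Choose $\delta>0$ so small that $\PP(e\text{ is open})$ is below the relevant threshold in \eqref{sub}, and so that $\delta\le r$ if $r>0$. A \emph{segment} from $u$ is a self-avoiding path from $u$ that ends on first reaching distance $L$ from $u$. Call it \emph{fast} if all its edges are open and, in the case $r>0$, it has exactly $L$ edges. Otherwise call it \emph{slow}.

A slow segment has time at least $rL+\delta$. Indeed, it has at least $L$ edges, each of weight at least $r$, and either one of them has weight at least $r+\delta$, or there is an extra edge and $r\ge\delta$.

A segment with exactly $L$ edges is an up-right path, up to reflections. So by (a), the probability $\varepsilon_L$ that there is a fast segment from $0$ decays exponentially. Fix $L\ge1$ with $(8L)^2\varepsilon_L\le1/4$. We may assume that $m=\lfloor\sqrt{\|x\|/(2L)}\rfloor\ge2$.

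Let $B_u$ be the set of edges with both endpoints within distance $L$ of $u$. Let $T^u$ be the passage time from $0$ to $x$ when all weights in $B_u$ are replaced by $r$. Call the vertex $u$ \emph{pivotal} if $T^u\le a<T$, and put
\[
w_u=\frac{\one\{\|u\|\le2Lm^2\}}{1+\|u\|},\qquad W=\sum_u w_u\one\{u\text{ is pivotal}\}.
\]

\subsection*{Step 1}
Let $A_u$ be the event that all weights in $B_u$ equal $r$. Put $p=\PP(A_u)>0$ and $\xi_u=\one_{A_u}-p$. We have $T^u\le T$, with equality on $A_u$, so \eqref{key} holds with $u$ in place of $e$. Also $T^u$ is independent of $\xi_u$. Finally, $|\xi_u|\le1$, and $\xi_u,\xi_v$ are independent when $\|u-v\|>2L$. As in \eqref{mean},
\[
(p\,\EE W)^2\le\EE\Big(\sum_u w_u\xi_u\Big)^2\le\sum_{\|u-v\|\le2L}w_uw_v\le(4L+1)^2\sum_uw_u^2\le C\log m.
\]

\subsection*{Step 2}
Let $H$ be the event that, for every $j\ge m$, every self-avoiding path from $0$ made of $2j$ consecutive segments has at least $j$ slow ones. There are at most $(4L)^{2j}$ choices for the endpoints of the segments, and at most $2^{2j}$ ways to choose $j$ segments to be fast. The segments are edge-disjoint, so (b) gives
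\[
\PP(H^c)\le\sum_{j\ge m}(4L)^{2j}\,2^{2j}\,\varepsilon_L^{\,j}\le\sum_{j\ge m}4^{-j}\le2^{-m}.
\]

\subsection*{Step 3}
Suppose that $H$ holds and $a<T<a+\delta$. Choose a self-avoiding path $\pi$ from $0$ to $x$ with $T(\pi)<a+\delta$. Since $\|x\|\ge2Lm^2$, it begins with $2m^2$ consecutive segments, and their starting points are distinct.

The starting point $u$ of each slow segment is pivotal. To see this, reset the weights in $B_u$ to $r$, which increases no weight. Then replace the segment by a path of $L$ edges in $B_u$ with the same endpoints. The replacement has time $rL$, so $T^u\le T(\pi)-\delta<a$.

For $m\le j\le m^2$, the $j$th slow segment is among the first $2j$ segments, so its starting point satisfies $1+\|u\|\le2jL$. Hence $W\ge(\log m)/(2L)$. Markov's inequality gives
\[
\PP(a<T<a+\delta)\le2^{-m}+\frac{2L\,\EE W}{\log m}\le\frac{C}{\sqrt{\log\|x\|}},
\]
with $C$ depending only on $G$. Covering a unit interval as before completes the proof. \qed

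\begin{thebibliography}{99}

\bibitem{AR} D. Ahlberg and D. de la Riva, \emph{Is `being above the median' a noise sensitive property?}, arXiv:2308.16388.

\bibitem{BC} E. Bates and S. Chatterjee, \emph{Fluctuation lower bounds in planar random growth models}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020); arXiv:1810.03656.

\bibitem{BK} J. van den Berg and H. Kesten, \emph{Inequalities for the time constant in first-passage percolation}, Ann. Appl. Probab. 3 (1993), 56--80.

\bibitem{C} S. Chatterjee, \emph{A general method for lower bounds on fluctuations of random variables}, Ann. Probab. 47 (2019); arXiv:1706.04290.

\bibitem{DHHX} M. Damron, J. Hanson, C. Houdr\'e and C. Xu, \emph{Lower bounds for fluctuations in first-passage percolation for general distributions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 1336--1357.

\bibitem{DE} B. Dembin and D. Elboim, \emph{Noise sensitivity and variance lower bound for minimal left-right crossing of a square in first-passage percolation}, arXiv:2505.03211.

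\bibitem{DEP} B. Dembin, D. Elboim and R. Peled, \emph{Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation}, Geom. Funct. Anal. 34 (2024); arXiv:2204.02332.

\bibitem{D} R. Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. 12 (1984), 999--1040.

\bibitem{E} D. Elboim, \emph{Small ball probabilities for the passage time in planar first-passage percolation}, arXiv:2406.10971.

\bibitem{G} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{NP} C. M. Newman and M. S. T. Piza, \emph{Divergence of shape fluctuations in two dimensions}, Ann. Probab. 23 (1995), 977--1005.

\bibitem{PP} R. Pemantle and Y. Peres, \emph{Planar first-passage percolation times are not tight}, in Probability and Phase Transition, Kluwer, 1994, 261--264.

\bibitem{WA} J. Wehr and M. Aizenman, \emph{Fluctuations of extensive functions of quenched random couplings}, J. Stat. Phys. 60 (1990), 287--306.

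\end{thebibliography}

\end{document}
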